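\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Products of two cyclic vectors in the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded analytic function is the product of an inner function, all of whose inner divisors have the permanence property in the Bloch space, and two bounded weak-star cyclic functions. The underlying decomposition of the singular measure is unique and explicit: it is determined by the closed sets of finite $\log\log$-entropy. In particular, a singular inner function is a product of two cyclic inner functions if and only if its measure vanishes on these sets. The same condition describes the inner factors of the Smirnov class cyclic vectors of the little Bloch space. Two cyclic factors cannot be reduced to one. We also determine which closed sets support the measure of a cyclic singular inner function.
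\end{abstract}

\maketitle

\section{Introduction}

\noindent
For a function $f$ analytic in the unit disc $\D$ we write $Df(z)=(1-|z|)|f'(z)|$. The Bloch space $\B$ is defined by the condition
\[
\|f\|_{\B}:=|f(0)|+\sup_{z\in\D}Df(z)<\infty,
\]
and the little Bloch space $\B_0$ is the closure of the polynomials in $\B$. Let $W^1$ be the space of analytic functions $g$ with $\|g\|_{W^1}:=|g(0)|+\int_\D|g'|\,dA<\infty$, and let $m$ be normalized Lebesgue measure on $\T$. The pairing
\[
\langle f,g\rangle=\lim_{r\to1^-}\int_{\T}f(r\zeta)\overline{g(r\zeta)}\,dm(\zeta)
\]
makes $W^1$ the dual of $\B_0$, and $\B$ the dual of $W^1$, see \cite{ACP}. We write $[f]_\B$ for the weak-star closure of the polynomial multiples of $f\in\B$. The function $f$ is \emph{cyclic} if $[f]_\B=\B$, or equivalently if $1\in[f]_\B$. At the other extreme, an inner function $\Theta$ has the \emph{permanence property} if $[\Theta]_\B\cap H^\infty=\Theta H^\infty$.

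By a measure we mean a finite positive Borel measure on $\T$. Its Herglotz and Poisson integrals are
\[
H(\mu)(z)=\int_{\T}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad P(\mu)=\Re H(\mu),
\]
and we use the same notation for real functions in $L^1=L^1(m)$. If $\mu$ is singular, then $S_\mu=e^{-H(\mu)}$ is the associated singular inner function. A non-zero $f\in H^\infty$ has the form $f=FBS_\mu$, with $F$ outer and $B$ a Blaschke product.

Outer functions in $\B$ are cyclic by a theorem of Brown and Shields \cite{BS}. Anderson, Fern\'andez and Shields \cite{AFS} constructed a cyclic singular inner function, and further sufficient conditions in terms of the smoothness of $\mu$ appear in \cite{LN} and, for Besov spaces, in \cite{DS}. The structure theorem of Limani and Nicolau \cite[Theorem 1.1]{LN} splits $\mu$ into two parts, one giving an inner function with the permanence property and the other a cyclic one. These parts come from a maximality argument and are not described. In the Bergman spaces, by contrast, the theorem of Korenblum \cite{K} and Roberts \cite{R} identifies both parts by means of Beurling--Carleson sets, and the permanence property passes to divisors. Our aim is a structure theorem for $\B$ with these two features.

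Put
\[
\kappa(r)=\log\log(32/r),\quad 0<r\le2,\qquad \kappa(0)=\infty .
\]
A closed set $E\subset\T$ is a \emph{$\kappa$-set} if it is empty or has finite entropy
\[
\mathcal E(E):=\int_{\T}\kappa(\dist(\zeta,E))\,dm(\zeta)<\infty .
\]
Such sets have Lebesgue measure zero. Closed subsets and finite unions of $\kappa$-sets are $\kappa$-sets. Our main result is the following.

\begin{thm}\label{T:main}
Let $f=FBS_\mu\in H^\infty$. There is exactly one way to write $\mu=\mu_P+\mu_C$, with positive measures $\mu_P$ and $\mu_C$, so that
\begin{enumerate}
\item[(i)] every inner divisor of $BS_{\mu_P}$ has the permanence property;
\item[(ii)] $FS_{\mu_C}$ is a product of two bounded cyclic functions.
\end{enumerate}
Namely, $\mu_P$ is concentrated on a countable union of $\kappa$-sets, and $\mu_C$ vanishes on every $\kappa$-set.
\end{thm}

That $\kappa$-sets produce the permanence property is known: it is the case $w(r)=\log^{-2}(e^4/r)$ of \cite[Theorem 1.3]{LN}. The new point is that every measure which vanishes on these sets splits into two cyclic parts, with no smoothness assumption. Limani \cite{L} showed that the same sets govern cyclicity in spaces of functions of logarithmic growth. There $H^\infty$ acts by multiplication, so a product of bounded cyclic functions is cyclic. We shall see that this fails in $\B$.

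Theorem \ref{T:main} rests on the next result.

\begin{thm}\label{T:equiv}
For a singular measure $\mu$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ vanishes on every $\kappa$-set.
\item[(ii)] There is a Borel set $A$ such that $S_{t\mu|_A}$ and $S_{t\mu|_{\T\setminus A}}$ are cyclic for all $t>0$.
\item[(iii)] $S_\mu$ is a finite product of bounded cyclic functions.
\item[(iv)] $S_\nu$ is cyclic for some measure $\nu$ with the same null sets as $\mu$.
\item[(v)] There is an outer function $F$, possibly unbounded, such that $FS_\mu$ belongs to $\B_0$ and is cyclic.
\end{enumerate}
\end{thm}

When (i) holds, the sets $A$ in (ii) are residual in the measure algebra of $\mu$. The equivalence of (i) and (v) describes the inner factors of the cyclic vectors of $\B_0$ that lie in the Smirnov class $N^+$.

One would like to have a single cyclic factor in Theorem \ref{T:main}, or a bounded $F$ in (v). This is impossible, and counterexamples are dense among the measures satisfying (i).

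\begin{thm}\label{T:dense}
Let $\mu$ be a singular measure and let $\eps>0$. There is a measure $\nu\ge\mu$, with the same null sets as $\mu$ and with $\|\nu-\mu\|<\eps$, such that $S_{t\nu}$ has the permanence property for all $t>0$.
\end{thm}

Thus there are two kinds of singular measure classes. If a class charges a $\kappa$-set, none of its members gives a cyclic function. If it does not, some members give cyclic functions and others give the permanence property. In particular, (i) is the strongest necessary condition for cyclicity that depends only on the null sets of $\mu$. We also obtain the following example.

\begin{cor}\label{C:example}
There are a singular measure $\nu$ and a compact set $L$ with $0<\nu(L)<\|\nu\|$, such that $S_\nu$ and $S_{\nu|_{\T\setminus L}}$ have the permanence property, while $S_{\nu|_L}$ is cyclic.
\end{cor}

Both $\nu=\nu+0$ and $\nu=\nu|_{\T\setminus L}+\nu|_L$ satisfy the conclusions of \cite[Theorem 1.1]{LN}. The uniqueness asserted there therefore needs an additional requirement, such as maximality of the first part. We do not use that theorem below.

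By \cite[Theorem 1.6]{LN}, every non-empty closed null set supports a non-zero measure which gives the permanence property. Our last result settles the corresponding question for cyclicity.

\begin{thm}\label{T:sets}
A closed set $E\subset\T$ supports a non-zero singular measure $\mu$ with $S_\mu$ cyclic if and only if $E$ is not a countable union of $\kappa$-sets.
\end{thm}

We do not give a criterion for the cyclicity of an individual $S_\mu$, and we leave open whether Theorem \ref{T:main} has an analogue for all unbounded Bloch functions.

Section \ref{S:perm} contains preliminaries and the necessity of condition (i) in Theorem \ref{T:equiv}. The main construction occupies Sections \ref{S:blocks} and \ref{S:roberts}. Theorems \ref{T:main} and \ref{T:equiv} are proved in Section \ref{S:cyclic}, and the remaining results in Section \ref{S:sharp}.

\section{The permanence property and sets of finite entropy}\label{S:perm}

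\subsection{Preliminaries}
Distances are Euclidean, and the length of an arc $I$ is $|I|=m(I)$. For $K\subset\T$ we put $K[r]=\{\zeta\in\T:\dist(\zeta,K)\le r\}$. Functions on $\T$ are differentiated with respect to $x$, where $\zeta=e^{2\pi ix}$. The constants implied by $\lesssim$ are absolute unless stated otherwise. We shall use the elementary bounds
\begin{equation}\label{E:basic}
Df\le\|f\|_\infty,\qquad DH(\varphi)\le2P(|\varphi|),\qquad |f(z)|\le\|f\|_\B\log\frac{e}{1-|z|}.
\end{equation}
An analytic function $h$ belongs to $N^+$ if and only if $\log|h|\le P(\omega)$ in $\D$ for some $\omega\in L^1$, see \cite{G}.

A sequence converges weak-star in $\B$ if and only if it is bounded and converges pointwise. Since $W^1$ is separable, the Krein--Smulian theorem shows that a subspace of $\B$ is weak-star closed once it is closed under such limits. The inclusion $W^1\subset H^1$ gives
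\begin{equation}\label{E:mult}
fH^\infty\subset[f]_\B,\qquad [Ff]_\B=[f]_\B,
\end{equation}
for $f\in H^\infty$ and bounded outer $F$, see \cite[Section 2.2]{LN}. In particular, inner divisors of cyclic inner functions are cyclic.

\begin{lemma}\label{L:union}
Let the singular measure $\mu$ be concentrated on the union of Borel sets $E_1,E_2,\dots$. If each $S_{\mu|_{E_j}}$ has the permanence property, then so does $BS_\mu$, for any Blaschke product $B$.
\end{lemma}

\begin{proof}
Let $f\in[BS_\mu]_\B\cap H^\infty$ be non-zero. Evaluations of derivatives are weak-star continuous, so $B$ divides $f$. By \eqref{E:mult}, $f\in[S_{\mu|_{E_j}}]_\B$ for every $j$. Hence the singular measure of $f$ dominates every $\mu|_{E_j}$, and so it dominates $\mu$.
\end{proof}

\subsection{Estimates on level sets}
The following maximum principle will be used twice.

\begin{lemma}\label{L:max}
Let $\nu$ be singular, let $a>0$, and put $\Omega=\{z\in\D:P(\nu)(z)>a\}$. Let $h$ be analytic in $\D$, with $\log|h|\le P(\omega_0)$ in $\Omega$ for some $\omega_0\in L^1$. If $\omega\in L^1$ and $\log|h|\le P(\omega)$ on $\partial\Omega\cap\D$, then $\log|h|\le P(\omega)$ in $\Omega$.
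\end{lemma}

\begin{proof}
Let $v=(\log|h|-P(\omega))^+$ in $\Omega$ and $v=0$ in $\D\setminus\Omega$. This function is continuous and subharmonic in $\D$. Since $0\le v\le P(|\omega_0-\omega|)$, the functions $v(r\,\cdot)$ are uniformly integrable on $\T$. They tend to $0$ almost everywhere as $r\to1$, because $P(\nu)$ does. The circular means of $v$ therefore tend to $0$, and $v\equiv0$.
\end{proof}

The next statement is a variant of \cite[Theorem 1.3]{LN} and \cite[Theorem 1.1]{L}. We include a short proof.

\begin{prop}\label{P:perm}
Let $\nu$ be supported on a $\kappa$-set $E$. If $f\in N^+$ belongs to the weak-star closure of $S_\nu N^+\cap\B$, then $f\in S_\nu N^+$. Consequently $S_\nu$ has the permanence property, and the singular measure of any cyclic function in $N^+\cap\B$ vanishes on all $\kappa$-sets.
\end{prop}

\begin{proof}
We may assume $\nu\ne0$, and we let constants depend on $\nu$. Put $\Omega=\{P(\nu)>1\}$. If $z\in\partial\Omega\cap\D$ and $y=1-|z|$, then $1=P(\nu)(z)\le2y\|\nu\|\dist(z,E)^{-2}$. Hence $\dist(\zeta,E)\lesssim\sqrt y$ on the arc $\{\zeta\in\T:|\zeta-z|\le2y\}$, and so $\kappa(\dist(\zeta,E))\gtrsim\kappa(y)$ there. The harmonic measure of this arc from $z$ is bounded below. Thus, if $\omega$ is a large multiple of the integrable function $\kappa(\dist(\cdot,E))$, then \eqref{E:basic} gives
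\begin{equation}\label{E:level}
\log|g/S_\nu|\le\log\|g\|_\B+P(\omega)
\end{equation}
on $\partial\Omega\cap\D$, for every non-zero $g\in\B$.

Let $X$ consist of those $g\in\B$ for which $\log|g/S_\nu|$ is majorized in $\Omega$ by the Poisson integral of an $L^1$ function. This is a subspace containing $S_\nu N^+\cap\B$. By Lemma \ref{L:max}, its non-zero elements satisfy \eqref{E:level} throughout $\Omega$. Hence $X$ is closed under weak-star limits of sequences, and so it is weak-star closed. In particular $f\in X$. Outside $\Omega$ we have $|f/S_\nu|\le e|f|$. Since $f\in N^+$, it follows that $f/S_\nu\in N^+$.

If $f$ is bounded, so is $f/S_\nu$, which gives the permanence property. Finally, suppose that $g\in N^+\cap\B$ is cyclic and has singular measure $\mu$. Taking $\nu=\mu|_E$ and $f=1$, we get $\mu(E)=0$.
\end{proof}

\section{Singular factors of functions close to $1$ in the Bloch norm}\label{S:blocks}

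We look for a smooth real function $\varphi$ such that $S_\nu e^{-H(\varphi)}$ is close to $1$ in $\B$. As $\nu$ has no regularity, the outer factor will be made small near the support of $\nu$. It must then be large elsewhere, and it has to pass slowly from one size to the other. Throughout this section and the next, $n$ is a positive integer and
\[
\delta=4^{-n}.
\]

\subsection{A Riesz product}
The slow passage is provided by the imaginary Riesz products of Salem and Zygmund \cite{SZ}.

\begin{lemma}\label{L:riesz}
There is a real trigonometric polynomial $\sigma_n$ of mean zero, period $\delta^8$ in $x$, and degree at most $2\delta^{-9}$, such that
\[
|\sigma_n|\le2,\qquad m(\{\sigma_n\ge1/16\})\ge1/32,\qquad DH(\sigma_n)\lesssim n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $N_j=4^{8n+j}$, $\Pi_0=1$ and
\[
\Pi_j=\prod_{l=1}^j\bigl(1+in^{-1/2}\cos2\pi N_lx\bigr),\quad 1\le j\le n,\qquad \sigma_n=\Im\Pi_n .
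\]
The period and degree are as stated, and $|\Pi_j|^2\le(1+1/n)^n<4$. The degree of $\Pi_{j-1}$ is less than $N_j/3$, so the frequencies $k$ of $\Pi_j-\Pi_{j-1}$ satisfy $2N_j/3<|k|<4N_j/3$. In particular, each $\Pi_j$ has mean $1$. We have $\sigma_n=\sum_{j=1}^nu_j$, where
\[
u_j=n^{-1/2}\cos(2\pi N_jx)\Re\Pi_{j-1},
\]
and these functions have disjoint spectra. The Fourier coefficients of $\sigma_n$ at $\pm N_j$ thus equal $n^{-1/2}/2$, and $\int\sigma_n^2\,dm\ge1/2$. Consequently
\[
\frac18\le\frac12\int|\sigma_n|\,dm=\int\sigma_n^+\,dm\le\frac1{16}+2m(\{\sigma_n\ge1/16\}).
\]

The analytic polynomial $H(u_j)$ has boundary values $n^{-1/2}\zeta^{N_j}\Re\Pi_{j-1}$. Bernstein's inequality and the Schwarz lemma give $|H(u_j)'(z)|\le3n^{-1/2}N_j|z|^{N_j/2}$. It remains to note that $\sum_jN_j|z|^{N_j/2}\lesssim(1-|z|)^{-1}$.
\end{proof}

\subsection{The construction at one scale}
Fix a singular measure $\mu$. Let $t_*$ be an absolute constant, large enough for the estimates below. We call a pair $(n,t)$ \emph{admissible} if
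\[
t_*\le t\le\tfrac18\log n .
\]
Then $n$ is large, and $e^{4t}\le n^{1/2}\le\delta^{-1/100}$. A \emph{block} is a quadruple $(n,t,K,L)$, where $(n,t)$ is admissible, $L\subset K\subset\T$ are compact, and
\begin{enumerate}
\item[(B1)] some rotation $\sigma$ of $\sigma_n$ satisfies $\sigma\ge1/16$ on $L$;
\item[(B2)] $\mu(L\cap I)\le t|I|/128$ for every arc $I$ of length $\delta^{32}$.
\end{enumerate}

\begin{lemma}\label{L:block}
Let $(n,t,K,L)$ be a block and let $0\le\nu\le\mu|_L$. There is a real $\varphi\in C^\infty(\T)$ such that, with $g=S_\nu e^{-H(\varphi)}$,
\begin{enumerate}
\item[(a)] $\|\varphi\|_1\le2t\,m(K[\delta])+\mu(L)$ and $\|g\|_\infty\le e^{3t}$;
\item[(b)] $|g'(z)|\le\delta^{-65}\dist(z,L)^{-2}$ in $\D$;
\item[(c)] $|g(z)-1|\le\delta$ whenever $\dist(z,K)\ge2\delta$;
\item[(d)] $Dg\le e^{-t/64}$ in $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is empty, take $\varphi=0$. Assume from now on that it is not.

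\step{1}{Definition of $\varphi$, and proof of (a) and (b)}
Choose a smooth function $0\le\psi\le1$, equal to $1$ on $K$ and supported in $K[\delta]$, with $|\psi'|\lesssim\delta^{-1}$ and $|\psi''|\lesssim\delta^{-2}$. Put $a=\delta^{32}$. Choose a smooth function $\eta$ of integral $1$, supported in the arc of length $a$ centered at $1$, with $0\le\eta\le2/a$ and $|\eta''|\lesssim a^{-3}$. Define
\[
\rho=\nu*\eta,\qquad\varphi=t\psi\sigma-\rho .
\]
By (B2), we have $\|\nu\|\le t$, $0\le\rho\le t/64$ and $|\rho''|\lesssim t\delta^{-64}$. Hence $|\varphi|\le3t$, and (a) follows.

Bernstein's inequality gives $|\sigma'|\lesssim\delta^{-9}$ and $|\sigma''|\lesssim\delta^{-18}$. Therefore $\|H(\varphi)'\|_\infty\lesssim\|\varphi''\|_\infty\lesssim t\delta^{-64}$. Also $|H(\nu)'(z)|\le2t\dist(z,L)^{-2}$. It follows that $|g'(z)|\lesssim te^{3t}\delta^{-64}\dist(z,L)^{-2}$, which gives (b).

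\step{2}{Cancellation, and proof of (c)}
Fix $z\in\D$, and let $k(\zeta)$ denote either $(\zeta+z)/(\zeta-z)$ or $2\zeta/(\zeta-z)^2$. Where $|\zeta-z|\ge d$, we have $|k|\lesssim d^{-2}$ and $|k'|\lesssim d^{-3}$. If $\dist(z,K[\delta])\ge\delta^2$, this gives $|(\psi k)'|\lesssim\delta^{-6}$. Since $\sigma$ has a periodic primitive bounded by $2\delta^8$, integration by parts yields
\begin{equation}\label{E:far1}
|H(\psi\sigma)(z)|+|H(\psi\sigma)'(z)|\lesssim\delta^2,\qquad\dist(z,K[\delta])\ge\delta^2 .
\end{equation}
Convolution with $\eta$ moves mass by a distance $\lesssim\delta^{32}$. If $\dist(z,L)\ge\delta^{10}$, then $|k'|\lesssim\delta^{-30}$ on the arcs involved. Hence
\begin{equation}\label{E:far2}
|H(\nu)(z)-H(\rho)(z)|+|H(\nu)'(z)-H(\rho)'(z)|\lesssim t\delta^2,\qquad\dist(z,L)\ge\delta^{10}.
\end{equation}
When $\dist(z,K)\ge2\delta$, both estimates apply. They give $|H(\nu)(z)+H(\varphi)(z)|\lesssim t\delta^2$, and (c) follows.

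\step{3}{Proof of (d)}
We use the standard estimate
\begin{equation}\label{E:holder}
P\bigl(|u-u(\xi)|\bigr)(z)\lesssim\bigl(\|u'\|_\infty|z-\xi|\bigr)^{1/2},\qquad\xi\in\T,\quad z\in\D,
\end{equation}
for smooth $u$ with $|u|\le2$. It follows by integrating $|u(\zeta)-u(\xi)|\lesssim(\|u'\|_\infty|\zeta-\xi|)^{1/2}$ against the Poisson kernel.

Suppose first that $|z-\xi|\le\delta^{10}$ for some $\xi\in L$. By (B1) and \eqref{E:holder} with $u=\psi\sigma$,
\[
P(\psi\sigma)(z)\ge\tfrac1{16}-O(\delta^{1/2})\ge\tfrac3{64}.
\]
Thus $P(\varphi)(z)\ge t/32$, and \eqref{E:basic} gives
\[
Dg(z)\le e^{-P(\varphi)(z)}\bigl(DS_\nu(z)+DH(\varphi)(z)\bigr)\le(1+6t)e^{-t/32}\le e^{-t/64}.
\]

Suppose next that $\dist(z,L)\ge\delta^{10}$. We claim that $DH(\psi\sigma)(z)\lesssim n^{-1/2}$. If $1-|z|\ge\delta^2$, this follows from \eqref{E:far1}. Otherwise put $\xi=z/|z|$ and write $\psi\sigma=\psi(\xi)\sigma+(\psi-\psi(\xi))\sigma$. By \eqref{E:basic}, Lemma \ref{L:riesz} and \eqref{E:holder},
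\[
DH(\psi\sigma)(z)\le DH(\sigma)(z)+4P\bigl(|\psi-\psi(\xi)|\bigr)(z)\lesssim n^{-1/2}+\delta^{1/2},
\]
which proves the claim. Together with \eqref{E:far2} and (a), it gives
\[
Dg(z)\lesssim te^{3t}n^{-1/2}\le te^{-t}.
\]
This proves (d).
\end{proof}

\subsection{Combining scales}
A product of bounded functions close to $1$ in $\B$ need not be close to $1$, since one factor may be large where another one oscillates. We prevent this by separating the supports. A \emph{chain} is a finite sequence of blocks $(n_k,t_k,K_k,L_k)$, $1\le k\le N$, such that, with $\delta_k=4^{-n_k}$,
\begin{equation}\label{E:chain}
t_{k+1}\ge400t_k,\qquad n_{k+1}\ge400n_k,\qquad\dist(K_k,L_j)\ge\delta_k^{1/8}\quad\text{for }j<k .
\end{equation}
The sets $L_k$ of a chain are pairwise disjoint.

\begin{lemma}\label{L:chain}
Let $g_1,\dots,g_N$ be functions given by Lemma \ref{L:block} for the blocks of a chain, and put $G=g_1\cdots g_N$. Then $\|G-1\|_\B\lesssim e^{-t_1/128}$. Moreover, $|G(z)-1|\lesssim\delta_1$ whenever $\dist(z,\bigcup_kK_k)\ge2\delta_1$.
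\end{lemma}

\begin{proof}
The second assertion follows from (c), and it applies to $z=0$. Let $G_k=g_1\cdots g_k$ and $b_k=\sup_\D DG_k$, with $G_0=1$. Then
\[
DG_k\le|G_{k-1}|\,Dg_k+|g_k|\,DG_{k-1}.
\]
Since $3\sum_{j<k}t_j\le t_k/128$, (a) and (d) bound the first term by $e^{-t_k/128}$.

If $\dist(z,K_k)\ge2\delta_k$, the second term is at most $(1+\delta_k)b_{k-1}$, by (c). Otherwise $1-|z|<2\delta_k$ and $\dist(z,L_j)\ge\delta_k^{1/8}/2$ for all $j<k$. In this case (a) and (b) give
\[
|g_k(z)|\,DG_{k-1}(z)\le2\delta_ke^{4t_k}\sum_{j<k}4\delta_j^{-65}\delta_k^{-1/4}
\le16e^{4t_k}\delta_k^{3/4-65/400}\le\delta_k^{1/2}\le e^{-t_k/128}.
\]
Therefore $b_k\le(1+\delta_k)b_{k-1}+2e^{-t_k/128}$. As $b_0=0$, we conclude that $b_N\lesssim e^{-t_1/128}$.
\end{proof}

\section{A Roberts-type decomposition with separated pieces}\label{S:roberts}

We now show that, if $\mu$ vanishes on $\kappa$-sets, then the sets $L_k$ of a chain can carry nearly all of $\mu$. The division of arcs into light and heavy ones is due to Roberts \cite{R}. See \cite{L} for general entropies, and \cite{BLM} for its use with explicit outer functions. Roberts removes a fraction of the measure on each heavy arc, so his pieces overlap. To obtain \eqref{E:chain}, we remove the whole measure on some much shorter arcs instead.

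\subsection{Selecting one block}

\begin{lemma}\label{L:select}
Let $K\subset\T$ be compact and let $(n,t)$ be admissible. There are compact sets $L,K'\subset K$ such that $(n,t,K,L)$ is a block, $\dist(L,K')\ge\delta^{34}$, and
\begin{align}
\mu(K)-\mu(K')&\le32\mu(L)+\delta\mu(K),\label{E:loss}\\
t\,m(K'[\delta^{34}])&\le512\bigl(32\mu(L)+\delta\mu(K)\bigr).\label{E:size}
\end{align}
\end{lemma}

\begin{proof}
Partition $\T$ into half-open arcs $I$ of length $\delta^{32}$, and partition each $I$ into half-open arcs $J$ of length $\delta^{33}$, which we call cells. Let $J'$ be the closed arc concentric with $J$ of length $(1-\delta)|J|$. Averaging over rotations, we may position the partition so that
\begin{equation}\label{E:margin}
\mu\Bigl(K\setminus\bigcup_JJ'\Bigr)\le\delta\mu(K).
\end{equation}

Put $q=t\delta^{32}/512$. The \emph{mass} of a cell $J$ is $\mu(K\cap J')$. A cell is \emph{small} if its mass is at most $q$, and \emph{large} otherwise. An arc $I$ is \emph{light} if its small cells have total mass at most $q$, and \emph{heavy} otherwise. In each light arc we select all the small cells. In each heavy arc we select small cells one at a time until their total mass exceeds $q$. In either case the selected mass in $I$ is at most $2q$. Define
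\[
K^*=K\cap\bigcup_{J\text{ selected}}J',\qquad K'=K\cap\bigcup_{J\text{ not selected}}J'.
\]
By Lemma \ref{L:riesz} and Fubini's theorem, there is a rotation $\sigma$ of $\sigma_n$ such that
\[
L:=K^*\cap\{\sigma\ge1/16\}\quad\text{satisfies}\quad\mu(L)\ge\mu(K^*)/32 .
\]
Thus (B1) holds. An arc of length $\delta^{32}$ meets at most two arcs $I$, so its intersection with $L$ has $\mu$-measure at most $4q$. This is (B2). The margins $J\setminus J'$ give $\dist(L,K')\ge\delta^{34}$, and \eqref{E:loss} follows from \eqref{E:margin}.

The set $K'[\delta^{34}]$ lies in the union of the cells that were not selected. Each of these is large or lies in a heavy arc. There are at most $\mu(K^*)/q$ heavy arcs and at most $\mu(K)/q$ large cells. Hence
\[
m(K'[\delta^{34}])\le\frac{\delta^{32}\mu(K^*)+\delta^{33}\mu(K)}{q},
\]
which gives \eqref{E:size}.
\end{proof}

\subsection{The approximation theorem}

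\begin{prop}\label{P:approx}
Let the singular measure $\mu$ vanish on all $\kappa$-sets. Let $K\subset\T$ be compact with $m(K)=0$, and let $\eps>0$. Then there is a compact set $L\subset K$ with $\mu(K\setminus L)<\eps$ and the following property. For every $0\le\nu\le\mu|_L$ there is a real $\varphi\in C^\infty(\T)$, with $\|\varphi\|_1\lesssim\mu(K)$, such that $G=S_\nu e^{-H(\varphi)}$ satisfies
\[
\|G-1\|_\B<\eps,\qquad\text{and}\qquad|G(z)-1|<\eps\quad\text{whenever }\dist(z,K)\ge\eps .
\]
\end{prop}

\begin{proof}
We first capture a fixed proportion of the mass, and then repeat.

\step{1}{Capturing a fixed proportion}
Let $K_1$ be any compact set with $m(K_1)=0$ and $M:=\mu(K_1)>0$, and let $t_1\ge t_*$. We claim that for all sufficiently large $n_1$ there is a chain starting with the parameters $(n_1,t_1)$, with all $K_k\subset K_1$, such that
\begin{equation}\label{E:round}
\sum_k\mu(L_k)\ge\frac M{64},\qquad\sum_kt_k\,m(K_k[\delta_k])\lesssim M .
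\end{equation}
Take $n_1$ so large that $(n_1,t_1)$ is admissible and $t_1m(K_1[\delta_1])\le M$. Put
\[
t_{k+1}=400t_k,\qquad n_{k+1}=n_k^{400}.
\]
The ratio $t_k/\log n_k$ is constant, so all the pairs $(n_k,t_k)$ are admissible. For $k=1,2,\dots$, apply Lemma \ref{L:select} to $K_k$ and $(n_k,t_k)$, and call the resulting sets $L_k$ and $K_{k+1}$. For $j<k$ we have
\[
\dist(K_k,L_j)\ge\delta_j^{34}\ge\delta_k^{34/400}\ge\delta_k^{1/8},
\]
so every initial segment of this sequence of blocks is a chain. The sets $L_k$ are disjoint subsets of $K_1$, and $\delta_{k+1}\le\delta_k^{34}$. Hence \eqref{E:size} gives
\begin{equation}\label{E:sum}
\sum_{k=1}^\infty t_k\,m(K_k[\delta_k])\lesssim M+\sum_{k=1}^\infty\bigl(\mu(L_k)+\delta_kM\bigr)\lesssim M .
\end{equation}

Consider the null set $E=\bigcap_kK_k$. If it is not empty, then splitting $\T$ according to the distance to $E$ gives
\[
\mathcal E(E)\le\kappa(\delta_1)+\sum_{k=1}^\infty\kappa(\delta_{k+1})\,m(K_k[\delta_k]).
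\]
Here $\kappa(\delta_{k+1})\lesssim\log n_{k+1}=400t_k(\log n_1)/t_1$, so the series converges by \eqref{E:sum}. Thus $E$ is a $\kappa$-set, and $\mu(K_k)\to\mu(E)=0$. Summing \eqref{E:loss}, we obtain
\[
M\le32\sum_{k=1}^\infty\mu(L_k)+M\sum_{k=1}^\infty\delta_k .
\]
Since $\sum_k\delta_k<1/2$, a long enough initial segment satisfies \eqref{E:round}.

\step{2}{Iteration}
If $\mu(K)<\eps$, take $L=\emptyset$ and $\varphi=0$. Otherwise fix a large $t_1$, and start with the chain given by Step 1 for $K_1=K$.

Suppose that a chain has been built, and let $L$ be the union of its sets $L_k$. If $\mu(K\setminus L)\ge\eps$, choose a compact set $\widetilde K\subset K\setminus L$ with $\mu(\widetilde K)\ge\eps/2$. Apply Step 1 to $\widetilde K$, starting with $400$ times the last value of $t$, and append the new blocks. Since $\dist(\widetilde K,L)>0$, the result is again a chain if the new starting value of $n$ is large enough.

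Each extension increases $\mu(L)$ by at least $\eps/128$. After finitely many extensions we therefore have a chain with all $K_k\subset K$ and $\mu(K\setminus L)<\eps$. Adding the estimates \eqref{E:round} for its parts, we get
\[
\sum_kt_k\,m(K_k[\delta_k])\lesssim\mu(L)\le\mu(K).
\]
Given $0\le\nu\le\mu|_L$, apply Lemma \ref{L:block} to each $\nu|_{L_k}$, and let $\varphi$ be the sum of the resulting functions. Then $\|\varphi\|_1\lesssim\mu(K)$ by (a). The remaining assertions follow from Lemma \ref{L:chain}, provided that $t_1$, and hence $n_1$, was chosen large enough in terms of $\eps$.
\end{proof}

\section{Factorization into cyclic functions}\label{S:cyclic}

\subsection{A category argument}
For $N\ge1$, let $\mathcal N_N$ be the set of singular measures $\nu$ for which there is $g\in W^1$ with
\[
g(0)=1,\qquad\|g\|_{W^1}\le N,\qquad\langle S_\nu h,g\rangle=0\quad\text{for all }h\in H^\infty .
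\]
By the Hahn--Banach theorem and \eqref{E:mult}, $S_\nu$ is cyclic if and only if $\nu$ belongs to no $\mathcal N_N$.

We need the following theorem of Wolff \cite{W}: for every $u\in L^\infty(m)$ there is a bounded outer function $F$ such that $Fu$ has vanishing mean oscillation. If $u$ is inner, then $Fu\in\mathrm{VMOA}\subset\B_0$.

\begin{lemma}\label{L:closed}
The set $\mathcal N_N$ is closed in the total variation norm.
\end{lemma}

\begin{proof}
Let $\nu_k\in\mathcal N_N$ converge to $\nu$, and let $g_k$ be the corresponding functions. Passing to a subsequence, we may assume that $\sum_k\|\nu_k-\nu\|<\infty$ and that $g_k\to g$ locally uniformly. Then $g(0)=1$ and $\|g\|_{W^1}\le N$. Moreover, $\langle f,g_k\rangle\to\langle f,g\rangle$ for all polynomials $f$, and hence for all $f\in\B_0$.

Fix $j$, and consider the singular measure $\lambda_j=\nu+\sum_{k\ge j}|\nu_k-\nu|$. Choose a bounded outer function $F$ with $FS_{\lambda_j}\in\B_0$. For $k\ge j$ we have $\nu_k\le\lambda_j$, so $g_k$ annihilates the polynomial multiples of $FS_{\lambda_j}$. These lie in $\B_0$, so $g$ annihilates them too. By \eqref{E:mult}, $g$ annihilates $S_{\lambda_j}H^\infty$. Finally, $S_{\lambda_j}h\to S_\nu h$ weak-star as $j\to\infty$, for every $h\in H^\infty$. Thus $\nu\in\mathcal N_N$.
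\end{proof}

\begin{prop}\label{P:generic}
Let the singular measure $\mu$ vanish on all $\kappa$-sets. Let $\mathcal X$ be either $\{h\in L^1(\mu):0\le h\le1\}$ or its closed subset of indicator functions, with the metric of $L^1(\mu)$. Then the functions $h$ such that $S_{th\mu}$ is cyclic for all $t>0$ form a dense $G_\delta$ subset of $\mathcal X$.
\end{prop}

\begin{proof}
Divisors of cyclic inner functions are cyclic, so it suffices to consider positive integers $t$. The set $\{h\in\mathcal X:th\mu\notin\mathcal N_N\}$ is open by Lemma \ref{L:closed}. By Baire's theorem, we only have to show that it is dense.

Let $h\in\mathcal X$ and $\eps>0$. Choose a compact null set $K$ with $\mu(\T\setminus K)<\eps$, and let $L$ be given by Proposition \ref{P:approx} for the measure $t\mu$. The function $h\mathbf 1_L$ belongs to $\mathcal X$ and is within $2\eps$ of $h$. For $\nu=th\mathbf 1_L\mu$ there is $G\in S_\nu H^\infty$ with $\|G-1\|_\B<\eps$. If $\nu\in\mathcal N_N$, with corresponding function $g$, then
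\[
1=|\langle1-G,g\rangle|\lesssim\eps N .
\]
This is impossible when $\eps$ is small.
\end{proof}

\subsection{Inner factors of cyclic vectors in $\B_0$}
Given a compact set $L\subset\T$, we say that $f$ is \emph{regular off $L$} if $f$ belongs to the disc algebra and $f'$ is bounded on $\{z\in\D:\dist(z,L)\ge r\}$ for every $r>0$. Such functions belong to $\B_0$.

\begin{lemma}\label{L:unit}
Let $\mu$ and $K$ be as in Proposition \ref{P:approx}. There are a compact set $L\subset K$ with $\mu(L)\ge\mu(K)/2$, and real functions $\varphi_l$, $l\ge1$, with $\|\varphi_l\|_1\lesssim\mu(K)$, such that the functions $G_l=S_{\mu|_L}e^{-H(\varphi_l)}$ are regular off $L$ and
\[
\lim_{l\to\infty}\|fG_l-f\|_\B=0
\]
for every $f$ which is regular off a compact set disjoint from $K$.
\end{lemma}

\begin{proof}
If $\mu(K)=0$, take $L=\emptyset$ and $G_l=1$. Otherwise apply Proposition \ref{P:approx} with $\eps=2^{-l-1}\mu(K)$ for each $l\ge1$, and let $L$ be the intersection of the resulting sets. Then $\mu(L)\ge\mu(K)/2$. Let $\widetilde G_l$ be the function that the $l$-th application provides for $\nu=\mu|_L$.

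We make these functions continuous on $L$ by Fatou's classical construction. Choose an integrable continuous function $\omega:\T\to[0,\infty]$ which is infinite on $L$, and finite and smooth elsewhere. Put $h=1+H(\omega)$. Then $\Re h\ge1$, $h$ is smooth on $\overline\D\setminus L$, and $|h(z)|\to\infty$ as $z\to L$. For $s>0$, the outer function $h^{-s}=e^{-H(s\log|h|)}$ is regular off $L$ and vanishes on $L$. It satisfies $|h^{-s}|\le1$ and $D(h^{-s})\le2s$, by \eqref{E:basic}.

Let $G_l=\widetilde G_lh^{-s_l}$, where $s_l\to0$ sufficiently fast. These functions have the required form and are regular off $L$. Since $DG_l\le D\widetilde G_l+2s_l\|\widetilde G_l\|_\infty$, they tend to $1$ in $\B$. They also tend to $1$ uniformly outside each neighborhood of $K$.

Now let $f$ be as in the statement. We have
\[
D(fG_l-f)\le\|f\|_\infty DG_l+|G_l-1|\,Df .
\]
Choose $r>0$ such that $f'$ is bounded where $\dist(z,K)<r$. On this set the last term is at most $C(f)\|G_l-1\|_\B$, by \eqref{E:basic}. On the rest of $\D$ it tends to $0$ uniformly, because $G_l-1$ does. This proves the lemma.
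\end{proof}

\begin{prop}\label{P:smirnov}
If the singular measure $\mu$ vanishes on all $\kappa$-sets, then there is a real $\varphi\in L^1$ such that $S_\mu e^{-H(\varphi)}$ belongs to $\B_0$ and is cyclic.
\end{prop}

\begin{proof}
Put $\Lambda_0=\emptyset$. Given a compact set $\Lambda_{j-1}$, choose a compact null set $K_j$ disjoint from it, with $\mu(K_j)\ge\mu(\T\setminus\Lambda_{j-1})/2$. Let $L_j$, $\varphi_{j,l}$ and $G_{j,l}$ be given by Lemma \ref{L:unit} for $K_j$, and put $\Lambda_j=\Lambda_{j-1}\cup L_j$. Then $\mu(\T\setminus\Lambda_j)\le(3/4)^j\|\mu\|$. Hence
\begin{equation}\label{E:exhaust}
\mu=\sum_j\mu|_{L_j},\qquad\sum_j\mu(K_j)\le2\|\mu\| .
\end{equation}

Each product $G_{1,l_1}\cdots G_{j,l_j}$ is regular off $\Lambda_j$ and has inner factor $S_{\mu|_{\Lambda_j}}$. Choosing $l_1,\dots,l_j$ successively by Lemma \ref{L:unit}, we can make such a product as close to $1$ in $\B$ as we wish. By \eqref{E:mult}, $S_{\mu|_{\Lambda_j}}$ is cyclic, and so is every one of these products. They lie in $\B_0$, where the weak-star topology of $\B$ is the weak topology. By Mazur's theorem, $1$ is a norm limit of polynomial multiples of each of them.

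Put $f_0=Q_0=1$. For $j\ge1$, choose first an index $l_j$, using Lemma \ref{L:unit}, and then a polynomial $Q_j$, so that $f_j=f_{j-1}G_{j,l_j}$ satisfies
\[
\|Q_if_j-Q_if_{j-1}\|_\B<2^{-j}\quad\text{for }0\le i<j,\qquad\|Q_jf_j-1\|_\B<2^{-j}.
\]
The case $i=0$ shows that $f_j$ converges in norm to some $f\in\B_0$. Moreover $\|Q_if-1\|_\B\le2^{1-i}$ for all $i$, so $f$ is cyclic. By \eqref{E:exhaust}, the series $\varphi=\sum_j\varphi_{j,l_j}$ converges in $L^1$, and $f=S_\mu e^{-H(\varphi)}$.
\end{proof}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
Assume (i). The map $h\mapsto1-h$ is an isometry of the space of indicator functions onto itself. By Proposition \ref{P:generic}, a residual family of sets $A$ therefore satisfies (ii).

In the space $\{h\in L^1(\mu):0\le h\le1\}$, the condition $\mu(\{h=0\})\ge1/k$ defines a closed nowhere dense set for each $k$. Hence Proposition \ref{P:generic} also provides an $h$ with $h>0$ $\mu$-almost everywhere and $S_{h\mu}$ cyclic. This is (iv). Statement (v) is Proposition \ref{P:smirnov}.

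Clearly (ii) implies (iii). Each of (iii), (iv) and (v) implies (i) by Proposition \ref{P:perm}, since singular measures add when functions are multiplied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose a countable union $U$ of $\kappa$-sets for which $\mu(U)$ is maximal. Put $\mu_P=\mu|_U$ and $\mu_C=\mu-\mu_P$, so that $\mu_C$ vanishes on all $\kappa$-sets. Statement (i) follows from Proposition \ref{P:perm} and Lemma \ref{L:union}. If $A$ is given by Theorem \ref{T:equiv} for $\mu_C$, then
\[
FS_{\mu_C}=\bigl(FS_{\mu_C|_A}\bigr)\cdot S_{\mu_C|_{\T\setminus A}},
\]
and both factors are cyclic by \eqref{E:mult}. This proves (ii).

Let $\mu=\mu_P'+\mu_C'$ be any decomposition satisfying (i) and (ii). By Proposition \ref{P:perm}, $\mu_C'(U)=0$. The measure $\mu_P'|_{\T\setminus U}$ vanishes on all $\kappa$-sets. If it were non-zero, Theorem \ref{T:equiv} would give a non-constant cyclic inner divisor of $S_{\mu_P'}$, and such a divisor cannot have the permanence property. Thus $\mu_P'(\T\setminus U)=0$, and $\mu_P'=\mu|_U$.
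\end{proof}

\section{Sharpness}\label{S:sharp}

\subsection{One cyclic factor is not enough}
Dyadic arcs are taken half-open. We consider singular measures $\nu$ for which there is $c>0$ such that
\begin{equation}\label{E:thick}
\nu(I)\ge c|I|\quad\text{for every dyadic arc $I$ with }\nu(I)>0 .
\end{equation}
Particular measures of this kind are constructed in \cite[Theorem 1.6]{LN}, where the permanence property is deduced from $S_\nu\in W^1$. Related density conditions occur in the study of one-component inner functions \cite{NR}. We show that \eqref{E:thick} alone is sufficient.

\begin{lemma}\label{L:thick}
If a singular measure $\nu$ satisfies \eqref{E:thick}, then $S_\nu$ has the permanence property.
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Let $E$ be its support, let $z\in\D$, and put $y=1-|z|$. Each point of $E$ lies in the closure of a dyadic arc of positive $\nu$-measure with length in $(y/2,y]$. By \eqref{E:thick}, there is thus a constant $a=a(c)>0$ such that $P(\nu)(z)>a$ whenever $\dist(z,E)\le100y$.

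Put $\Omega=\{P(\nu)>a\}$, and let $z\in\partial\Omega\cap\D$. Then $\dist(z,E)>100y$, and in particular $y<1/50$. The point $w=(1-4y)z/|z|$ satisfies $1-|w|^2\ge3(1-|z|^2)$, and $|\zeta-w|\le1.03|\zeta-z|$ for $\zeta\in E$. Hence $P(\nu)(w)\ge2a$.

Let $X$ be the space of those $f\in\B$ for which $M(f):=\sup_\Omega|f/S_\nu|$ is finite. For $f\in X$, and $z$, $w$ as above,
\[
|f(z)|\le|f(w)|+3\|f\|_\B\le e^{-2a}M(f)+3\|f\|_\B .
\]
Since $|S_\nu(z)|=e^{-a}$, Lemma \ref{L:max} with constant majorants gives
\[
M(f)\le e^{-a}M(f)+3e^a\|f\|_\B .
\]
Thus $M(f)\le C(a)\|f\|_\B$ on $X$. This bound passes to weak-star limits of sequences, so $X$ is weak-star closed and contains $[S_\nu]_\B$. If $f\in X$ is bounded, then $f/S_\nu$ is bounded both on $\Omega$ and on $\D\setminus\Omega$.
\end{proof}

The next construction is a truncated version of the one in \cite[Theorem 1.6]{LN}.

\begin{lemma}\label{L:thicken}
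Let $\mu$ be supported on a compact null set, and let $\eps>0$. There is a measure $\nu\ge\mu$ which satisfies \eqref{E:thick}, has the same null sets as $\mu$, and has $\|\nu-\mu\|<\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal D_n$ be the family of dyadic arcs of length $2^{-n}$ with positive $\mu$-measure, and let $p_n$ be their total length. Since $p_n\to0$, we can choose $0=n_0<n_1<\cdots$ with $\sum_kp_{n_k}<\infty$.

Define a measure $\lambda_k$ as follows. Give each $I\in\mathcal D_{n_k}$ the mass $|I|$. Pass the mass of each arc, in equal shares, to those of its two children that have positive $\mu$-measure. Continue down to generation $n_{k+1}$, and there spread the mass of each arc $I$ proportionally to $\mu|_I$. The ratio of mass to length never decreases from an arc to a child that receives mass. Hence $\lambda_k(I)\ge|I|$ for $I\in\mathcal D_n$ and $n_k\le n\le n_{k+1}$. Also $\lambda_k\ll\mu$ and $\|\lambda_k\|=p_{n_k}$. It remains to take $\nu=\mu+c\sum_k\lambda_k$ with a small $c>0$.
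\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dense}]
Write $\mu=\sum_{j\ge1}\mu|_{K_j}$ with disjoint compact null sets $K_j$. Let $\nu_j$ be given by Lemma \ref{L:thicken} for $\mu|_{K_j}$ and $2^{-j}\eps$, and put $\nu=\sum_j\nu_j$. For every $t>0$, the measures $t\nu|_{K_j}=t\nu_j$ satisfy \eqref{E:thick}. Lemmas \ref{L:thick} and \ref{L:union} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:example}]
By \cite{AFS} and Proposition \ref{P:perm}, there is a non-zero singular measure which vanishes on all $\kappa$-sets. Restrict it to a compact null set of positive mass and apply Lemma \ref{L:thicken}. This gives $\nu\ne0$ which satisfies \eqref{E:thick} and vanishes on all $\kappa$-sets. By Lemma \ref{L:thick}, $S_\nu$ has the permanence property.

By Theorem \ref{T:equiv}(ii) and inner regularity, there is a compact set $L$ with $\nu(L)>0$ such that $S_{\nu|_L}$ is cyclic. Since $S_\nu$ is not cyclic, $\nu(L)<\|\nu\|$. The open set $\T\setminus L$ is a countable union of dyadic arcs $I$, and each $\nu|_I$ satisfies \eqref{E:thick} with some constant. By Lemmas \ref{L:thick} and \ref{L:union}, $S_{\nu|_{\T\setminus L}}$ has the permanence property.
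\end{proof}

\subsection{Supports of cyclic measures}
The last proof follows a category scheme familiar from the theory of sets of uniqueness, see \cite{KL}.

\begin{proof}[Proof of Theorem \ref{T:sets}]
Necessity follows from Proposition \ref{P:perm}. Conversely, assume that $E$ is not a countable union of $\kappa$-sets. By Theorem \ref{T:equiv}(iv), it suffices to find a singular probability measure on $E$ which vanishes on all $\kappa$-sets.

\step{1}{Measures on a set of infinite entropy}
Let $Q$ be a compact set which is not a $\kappa$-set, and let $N\ge1$. We claim that there is a probability measure $\lambda$ on $Q$ such that
\begin{equation}\label{E:spread}
\lambda(Y)<1/N\quad\text{for every non-empty compact $Y$ with }\mathcal E(Y)\le N .
\end{equation}
Put $r_k=2^{1-k}$ and $c_k=\kappa(r_{k+1})-\kappa(r_k)\in(0,1)$ for $k\ge0$. Since $1<\kappa(2)<2$, every non-empty compact set $Y$ satisfies
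\[
\mathcal E(Y)-2\le\sum_kc_k\,m(Y[r_k])\le\mathcal E(Y).
\]
Let $X_k$ be a maximal $r_k$-separated subset of $Q$. Then
\[
m(Q[r_k])\lesssim r_k\#X_k,\qquad r_k\#(X_k\cap Y)\lesssim m(Y[r_k]).
\]
Define $\lambda_l(A)=\sum_{k\le l}c_kr_k\#(X_k\cap A)$. The estimates above show that $\|\lambda_l\|\to\infty$, while $\lambda_l(Y)\lesssim\mathcal E(Y)$. So $\lambda=\lambda_l/\|\lambda_l\|$ satisfies \eqref{E:spread} for large $l$.

\step{2}{The category argument}
Remove from $E$ all open arcs $V$ for which $E\cap V$ is covered by countably many $\kappa$-sets. By Lindel\"of's theorem, the removed part is covered in the same way. Hence the remaining compact set $E_0$ is not empty, and $E_0\cap\overline V$ is not a $\kappa$-set for any open arc $V$ meeting $E_0$.

Let $\mathcal P$ be the compact space of probability measures on $E_0$, with the weak-star topology. Let $\mathcal P_N$ consist of those $\mu\in\mathcal P$ for which $\mu(Y)\ge1/N$ for some compact $Y$ with $\mathcal E(Y)\le N$. This set is closed. Indeed, let $\mu_j\in\mathcal P_N$ tend to $\mu$, with corresponding sets $Y_j$. We may assume that $Y_j\to Y$ in the Hausdorff metric. Then $\mathcal E(Y)\le N$ by Fatou's lemma, and $\mu(Y[r])\ge\limsup_j\mu_j(Y[r])\ge1/N$ for all $r>0$.

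The set $\mathcal P_N$ is also nowhere dense. Finitely supported measures are dense in $\mathcal P$. By Step 1, each unit point mass can be approximated by probability measures satisfying \eqref{E:spread} and supported on small sets $E_0\cap\overline V$. Convex combinations of such measures again satisfy \eqref{E:spread}, so they lie outside $\mathcal P_N$.

Finally, for each $N$, the measures $\mu\in\mathcal P$ with $\mu(V)>1-2^{-N}$ for some open set $V$ with $m(V)<2^{-N}$ form an open dense set. By Baire's theorem, some $\mu\in\mathcal P$ belongs to all these open sets and to no $\mathcal P_N$. This measure is singular and vanishes on every $\kappa$-set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} J. M. Anderson, J. Clunie and Ch. Pommerenke, \emph{On Bloch functions and normal functions}, J. Reine Angew. Math. 270 (1974), 12--37.

\bibitem{AFS} J. M. Anderson, J. L. Fern\'andez and A. L. Shields, \emph{Inner functions and cyclic vectors in the Bloch space}, Trans. Amer. Math. Soc. 323 (1991), 429--448.

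\bibitem{BLM} L. Bergqvist, A. Limani and B. Malman, \emph{Revisiting cyclic elements in growth spaces}, arXiv:2503.23987.

\bibitem{BS} L. Brown and A. L. Shields, \emph{Multipliers and cyclic vectors in the Bloch space}, Michigan Math. J. 38 (1991), 141--146.

\bibitem{DS} A. Dayan and D. Seco, \emph{On the cyclic behavior of singular inner functions in Besov and sequence spaces}, arXiv:2504.05208.

\bibitem{G} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, Cambridge University Press, 1987.

\bibitem{K} B. Korenblum, \emph{Cyclic elements in some spaces of analytic functions}, Bull. Amer. Math. Soc. (N.S.) 5 (1981), 317--318.

\bibitem{L} A. Limani, \emph{Shift invariant subspaces in growth spaces and sets of finite entropy}, arXiv:2304.09081.

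\bibitem{LN} A. Limani and A. Nicolau, \emph{Shift invariant subspaces in the Bloch space}, arXiv:2306.14360.

\bibitem{NR} A. Nicolau and A. Reijonen, \emph{A characterization of one-component inner functions}, arXiv:2001.05188.

\bibitem{R} J. W. Roberts, \emph{Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$}, Illinois J. Math. 29 (1985), 25--38.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On a theorem of Banach}, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 293--295.

\bibitem{W} T. H. Wolff, \emph{Two algebras of bounded functions}, Duke Math. J. 49 (1982), 321--328.

\end{thebibliography}

\end{document}
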